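\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Validity and failure of the nonlinear Schr\"odinger approximation for
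quasilinear dispersive systems with unstable resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger (NLS) approximation for dispersive systems
on the line whose quadratic term may lose as many derivatives as the linear
part. Known error estimates for Sobolev envelopes require the three-wave
resonances of the carrier wave to be absent or stable. We admit unstable
resonances. For a localized envelope, the approximation is valid on its natural
time scale if finitely many Zakharov--Shabat problems, whose potentials are
multiples of the envelope, have neither eigenvalues nor spectral singularities.
If one of them has an eigenvalue initially, then exponentially small
perturbations of the data destroy the approximation. This gives a sharp $L^1$
threshold. For a model of capillary-gravity water waves the spectral condition
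is void, so that localized envelopes of any size are allowed for every Bond
number.
\end{abstract}

\section{Introduction}

In a dispersive system with a quadratic nonlinearity, a wave packet of amplitude
$\eps$ can feed two other waves through a resonance. If the resonance is
unstable, these waves grow at a rate of order $\eps$, whereas the NLS equation
is supposed to describe the packet for times of order $\eps^{-2}$. We ask when
the NLS description survives. Two prototypes with different answers are a water
wave model and a compressed beam on an elastic foundation,
\begin{align}
\partial_t^2u&=-|D|\tanh|D|\,(1-b\partial_x^2)(u+u^2),\qquad b\ge0,\label{ww}\\
\partial_t^2u&=-(\partial_x^4+\tfrac74\partial_x^2+1)(u+u^2),\label{beam}
\end{align}
where $x\in\R$ and $D=-i\partial_x$. Both come from systems of the type
considered by He{\ss} \cite{H20},
\begin{equation}\label{QDS}
\partial_tu=-i\omega v,\qquad \partial_tv=-i\omega u-i\rho u^2 .
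\end{equation}
Here $u,v$ are real, $\omega$ is a Fourier multiplier of any order $\alpha>0$,
and $\rho$ is one of order at most $\alpha$. Fix $k_0>0$, let
$\omega_0=\omega(k_0)$ and $c_g=\omega'(k_0)$, and put
\[
\psi_{NLS}=A(X,T)\EE+c.c.,\qquad X=\eps(x-c_gt),\quad T=\eps^2t,\quad
\EE=e^{i(k_0x-\omega_0t)} .
\]
The ansatz $u\approx\eps\psi_{NLS}$ leads formally to
\begin{equation}\label{NLS}
\partial_TA=\tfrac i2\omega''(k_0)\partial_X^2A+i\nu|A|^2A,
\end{equation}
with the real number $\nu$ given in \eqref{nu}.

Our hypotheses (H1)--(H3) are listed in Section \ref{class}. There we attach a
number $\gamma>0$ to each unstable resonance whose two waves leave the packet in
opposite directions. These numbers form a finite, possibly empty set $\cG$. We
write $\fa(\zeta;q)$ for the reciprocal transmission coefficient of the focusing
Zakharov--Shabat problem with potential $q$. Its zeros in $\im\zeta>0$ are the
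eigenvalues, and its real zeros are the spectral singularities. The conditions
on the envelope are
\begin{gather}
\sup_{0\le T\le T_0}|A(\cdot,T)|\in L^1(\R),\tag{L}\\
\fa\big(\zeta;\gamma A(\cdot,T)\big)\ne0\qquad\text{for }\ \im\zeta\ge0,\quad
\gamma\in\cG,\quad 0\le T\le T_0.\tag{S}
\end{gather}
Condition (L) holds, for instance, if $A(\cdot,0)$ is a Schwartz function.

\begin{theorem}\label{valid}
Assume (H1)--(H3). Let $s_A\ge4$ and let $A\in C([0,T_0],H^{s_A})$ solve
\eqref{NLS}. If there is an unstable resonance, assume (L) and (S). Then for
every sufficiently large $s$ there are $\eps_0,C>0$ and data
$(u_0^\eps,v_0^\eps)\in H^s$ such that the following holds for $0<\eps<\eps_0$.

For all real initial data within $H^s$-distance $\eps^{7/2}$ of
$(u_0^\eps,v_0^\eps)$, system \eqref{QDS} has a unique solution in
$L^\infty([0,T_0/\eps^2],H^s)$. It is continuous with values in $H^{s-1}$, and
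\[
\sup_{0\le t\le T_0/\eps^2}\|u(\cdot,t)-\eps\psi_{NLS}(\cdot,t)\|_{H^{s_A}}
\le C\eps^{3/2}.
\]
If there is no unstable resonance, then $\eps_0$ and $C$ depend on $A$ only
through $T_0$ and a bound for its norm in $C([0,T_0],H^{s_A})$.
\end{theorem}

The spectral condition cannot be dropped. Let $m=m(\alpha)$ be the integer from
Lemma \ref{high}, and measure errors at each time by
\[
\tn{f}=\sum_{n=0}^1\Big(\|\partial_t^nf\|_{W^{m,\infty}}
+\eps^{1/2}\|\partial_t^nf\|_{H^m}\Big).
\]
For smooth $A\ne0$ the packet $\eps\psi_{NLS}$ has size $\eps$ in this norm, and
the proof of Theorem \ref{valid} gives $\tn{u-\eps\psi_{NLS}}\le C\eps^2$.

\begin{theorem}\label{fail}
Assume (H1)--(H3) and let $s\ge m+\alpha+2$. Let $A$ solve \eqref{NLS}, satisfy
(L), and lie in $C([0,T_0],H^n)$ for all $n$. Suppose that
$\fa(\zeta;\gamma A(\cdot,0))=0$ for some $\gamma\in\cG$ and some $\zeta$ with
$\im\zeta>0$. Then there are $\kappa,\mu,T_1,\eps_0>0$ and pairs of real
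functions $w^\eps$, bounded in every $H^n$ uniformly in $\eps$, with the
following property. Let
\[
0<\eps<\eps_0,\qquad 0<t_1\le T_1/\eps^2,\qquad
\eps^{-3}e^{-\mu\eps t_1}\le d\le1 .
\]
Of any two initial data that differ by $d\,w^\eps$, at most one has a solution
in $L^\infty([0,t_1],H^s)$ with
\begin{equation}\label{close}
\sup_{0\le t\le t_1}\tn{u-\eps\psi_{NLS}}\le\kappa\eps .
\end{equation}
\end{theorem}

So a perturbation of size $\eps^N$ destroys even a fixed relative accuracy
within a time $\OO(\eps^{-1}|\log\eps|)$, and one of size $e^{-c/\eps}$ does so
on the NLS time scale.

\begin{corollary}\label{threshold}
Assume (H1)--(H3) and let $A(\cdot,0)$ be a Schwartz function. If $\cG$ is
empty, then Theorem \ref{valid} applies for every $T_0$. Otherwise let
$\gamma_*=\max\cG$. Then Theorem \ref{valid} applies if
$\gamma_*\sup_T\|A(\cdot,T)\|_{L^1}<\pi/2$, and Theorem \ref{fail} applies if
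$A(\cdot,0)\ge0$ and $\pi/2<\gamma_*\|A(\cdot,0)\|_{L^1}<3\pi/2$.
\end{corollary}

The main theorem of \cite{H20} gives solutions obeying the estimate of Theorem
\ref{valid} when $s_A\ge7$ and there are no resonances except those at the wave
numbers $0$ and $\pm k_0$. It builds on normal forms \cite{K88} and modified
energies \cite{HITW15,DH18}. Stable resonances were treated by Schneider
\cite{S05} and by D\"ull and Schneider \cite{DS06}, and for capillary-gravity
water waves by D\"ull \cite{D21}. With unstable resonances, validity is known
for analytic data \cite{S05,DHSZ16}, and failure is known for spatially periodic
waves \cite{S05,SSZ15}. Haas and Schneider \cite{HS20} proved failure without
periodicity for a different amplitude system, the $N$-wave interaction system.
Lu and Texier \cite{LT15} gave a stability criterion for semilinear hyperbolic
systems in a scaling where resonant growth is faster than transport. We know of
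no earlier validity theorem for Sobolev envelopes with unstable resonances, and
of no earlier rigorous criterion separating validity from failure of the NLS
approximation on the line. Lowering $s_A$ from $7$ to $4$ is a by-product. For
particular equations rougher envelopes have been handled \cite{IT19,HH22}.

On the formal level the mechanism is known. The expectation that different group
velocities protect a localized packet goes back to Schneider's work on this
problem. Convective and absolute parametric instabilities, and the relation of
the three-wave system to the Zakharov--Shabat problem, are classical in plasma
physics \cite{KRB79}. The constant $\pi/2$ is the eigenvalue threshold of Klaus
and Shaw \cite{KS03}. A proof has to overcome two obstacles:
\begin{itemize}
\item the resonant terms of order $\eps$ have no favourable sign and cannot be
removed by a normal form, yet they must be controlled for times $\eps^{-2}$;
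\item the error equation loses up to $\alpha$ derivatives.
\end{itemize}

We proceed as follows. Section \ref{class} fixes the hypotheses, and Section
\ref{residual} constructs an approximation with a small residual. In Section
\ref{error}, normal forms reduce the bounded frequencies of the error to one
$2\times2$ system per resonance. We bound its propagator by Kato's method of
smooth perturbations \cite{Ka66}. For high frequencies we combine a modified
energy with a weight in the manner of Doi \cite{Do94}, which replaces the
infinite recursion in \cite{H20}. Section \ref{discussion} treats \eqref{ww} and
\eqref{beam}.

\medskip\noindent
\textbf{Notation.} We use $\hat f(k)=\frac1{2\pi}\int fe^{-ikx}dx$ and
$\langle k\rangle=(1+k^2)^{1/2}$, and identify multipliers with their symbols.
The $L^2$ norm and inner product are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$, and $\|f\|_{H^s}=\|\langle D\rangle^sf\|$. For an
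operator, $\OO(\eta)$ refers to its norm on $L^2$. By Young's inequality, an
operator with Fourier kernel $p(k,k')\hat f(k-k')$ has norm at most
$\|p\|_\infty\|\hat f\|_{L^1}$. Constants $c,C>0$ are independent of $\eps$,
which is always sufficiently small.

\section{The class of systems and its resonances}\label{class}

The symbols $\omega,\rho$ are real and odd, and their restrictions to
$(0,\infty)$ extend smoothly to $[0,\infty)$. They may jump at $0$.
\begin{itemize}
\item[(H1)] For some $\alpha>0$ we have
$|\omega^{(n)}(k)|+|\rho^{(n)}(k)|\le C_n\langle k\rangle^{\alpha-n}$ for all
$n\ge0$ and $k\ne0$, and $|\omega'(k)|\ge c|k|^{\alpha-1}$ for large $|k|$.
\item[(H2)] We have $\omega_0\ne0$ and $\omega(nk_0)\ne\pm n\omega_0$ for
$n=2,3,4$. Moreover, either

(a) $\omega(0^+)=\rho(0^+)=0$ and $c_g\ne\pm\omega'(0^+)$,\quad or\quad
(b) $\omega(0^+)\notin\{0,\pm2\omega_0\}$.
\end{itemize}
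The coefficient in \eqref{NLS} is
\begin{equation}\label{nu}
\nu=-\rho(k_0)\Big(\frac{\rho(2k_0)\omega(2k_0)}{4\omega_0^2-\omega(2k_0)^2}
+2\nu_0\Big),
\end{equation}
where $\nu_0=\rho'(0^+)\omega'(0^+)/(c_g^2-\omega'(0^+)^2)$ in case (a) and
$\nu_0=-\rho(0^+)/\omega(0^+)$ in case (b).

A \emph{mode} is a pair $(j,k)$ with $j=\pm1$ and $k\ne0$. A \emph{resonance} is
a pair of modes $(j_1,k_1),(j_2,k_2)$ with
\begin{equation}\label{reson}
k_1-k_2=k_0,\qquad j_1\omega(k_1)-j_2\omega(k_2)=\omega_0 .
\end{equation}
In this terminology \cite{H20} admits no resonances. For $n=1,2$ put
\[
\rho_n=j_n\rho(k_n),\qquad c_n=j_n\omega'(k_n)-c_g .
\]
We call the resonance \emph{stable} if $\rho_1\rho_2>0$ and \emph{unstable}
otherwise. Its \emph{mirror image} $(j_2,-k_2),(j_1,-k_1)$ is also a resonance.
\begin{itemize}
\item[(H3)] $\liminf_{|k|\to\infty}|j\omega(k)-j'\omega(k-k_0)-\omega_0|>0$ for
$j,j'=\pm1$. There are finitely many resonances, no two of them share a mode,
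and $c_1c_2\ne0$ for the unstable ones.
\end{itemize}
Unlike \cite{H20}, we need neither $\omega''(k_0)\ne0$ nor a condition on the
fifth harmonic. On the other hand, we take $C^\infty$ symbols with $\alpha>0$,
and we leave out the borderline case $\omega(0^+)=\pm2\omega_0$.

We shall see that, in the time $\tau=\eps t$, the two resonant waves obey
$\partial_\tau z=L_0z$ to leading order, where
\[
L_0=-\diag(c_1,c_2)\partial_X-i\diag(\rho_1,\rho_2)\cA,\qquad
\cA=\begin{pmatrix}0&A\\ \bar A&0\end{pmatrix}.
\]
For a resonance with $\rho_1\rho_2<0$ and $c_1c_2<0$ we define
\[
\gamma=\Big(\frac{\rho_1\rho_2}{c_1c_2}\Big)^{1/2},\qquad
\beta=\frac1{2|c_1|}+\frac1{2|c_2|},
\]
and $\cG$ is the set of these $\gamma$. If $c_1<0<c_2$, the substitution
\begin{equation}\label{subst}
F=e^{\lambda(1/c_1+1/c_2)X/2}\Big(z_1,\,-\frac{i\rho_1}{\gamma c_1}z_2\Big),
\qquad\zeta=i\beta\lambda,\qquad q=\gamma A
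\end{equation}
turns $L_0z=\lambda z$ into the Zakharov--Shabat problem
\[
F_1'=-i\zeta F_1+qF_2,\qquad F_2'=i\zeta F_2-\bar qF_1 .
\]
We recall the standard facts about it \cite{AS81}. For $q\in L^1$ and
$\im\zeta\ge0$ there are unique solutions $F^\pm$ with
$e^{i\zeta X}F^-\to(1,0)$ as $X\to-\infty$ and $e^{-i\zeta X}F^+\to(0,1)$ as
$X\to+\infty$. The function
\[
\fa(\zeta;q)=\det(F^-,F^+)=\lim_{X\to+\infty}e^{i\zeta X}F_1^-(X)
\]
is continuous on $\im\zeta\ge0$, holomorphic in the interior, and tends to $1$
at infinity.

Under \eqref{subst}, $F^-$ corresponds to
$z=\OO(e^{\re\lambda\,X/|c_1|})$ at $-\infty$, and $F^+$ to
$z=\OO(e^{-\re\lambda\,X/c_2})$ at $+\infty$. Hence a zero of $\fa$ with
$\im\zeta>0$ gives an $L^2$ eigenvalue of $L_0$ with
$\re\lambda=\im\zeta/\beta$. If $c_2<0<c_1$, we exchange the two components,
which replaces $A$ by $\bar A$. This does not change the imaginary parts of the
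zeros, because $\fa(\zeta;\bar q)=\overline{\fa(-\bar\zeta;q)}$.

\begin{proof}[Proof of Corollary \ref{threshold}]
If $\cG$ is empty, (S) is void. Let $\|q\|_{L^1}<\pi/2$, $f=e^{i\zeta X}F^-$ and
$\Theta(X)=\int_X^\infty|q|$. Almost everywhere $|f_1|'\ge-|q||f_2|$ and
$|f_2|'\le|q||f_1|$. So $|f_1|\cos\Theta-|f_2|\sin\Theta$ is nondecreasing, and
$|\fa|\ge\cos\|q\|_{L^1}>0$. If instead $q\ge0$ and
$\pi/2<\|q\|_{L^1}<3\pi/2$, then $\fa$ is real on the positive imaginary axis,
tends to $1$ along it, and $\fa(0)=\cos\|q\|_{L^1}<0$. So it has a zero there.
\end{proof}

The proofs use three constants that depend only on $\omega,\rho,k_0$: a small
$\delta<\min(1,k_0/20)$, a large $K$, and a small $\delta_1\le\delta/2$. They
are chosen in this order. We state the requirements where they occur.

\section{Residual estimates}\label{residual}

Let $U=(u_+,u_-)$ with $u_\pm=(u\pm v)/2$. For any pair $r$ write
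$\ul r=r_++r_-$, so that $\ul U=u$. System \eqref{QDS} becomes
$\mathrm{Res}(U)=0$, where
\[
\mathrm{Res}_j(U)=\partial_tu_j+ij\omega u_j+\tfrac i2j\rho\,\ul U^2,
\qquad j=\pm1 .
\]
As in \cite{DS06,DH18,H20} we use a weight near $k=0$. Let
$\vartheta(k)=\min(1,\eps+|k|/\delta)$ in case (a) and $\vartheta=1$ in case
(b). Then $\vartheta^{-1}\le\eps^{-1}$ and
$|\vartheta^{-1}\rho|\le C\langle k\rangle^\alpha$.

Let $\phi_1$ be the restriction of $\eps A\EE$ to the wave numbers
$|k-k_0|\le\delta_1$, and let $\phi=\phi_1+\bar\phi_1$. Since $A$ is bounded in
$H^{s_A}$ and $\partial_TA$ in $H^2$, Taylor expansion of $\omega$ and a tail
estimate for $\hat A$ give
\begin{equation}\label{phi}
\begin{gathered}
\|\hat\phi\|_{L^1}\le C\eps,\qquad
\|(\partial_t+i\omega)\hat\phi\|_{L^1}
+\eps^{1/2}\|(\partial_t+i\omega)\phi\|\le C\eps^3,\\
\|\phi_1-\eps A\EE\|_{H^{s_A}}\le C\eps^2 .
\end{gathered}
\end{equation}

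\begin{lemma}\label{res}
There is a real pair $\Psi$ with Fourier support in $|k|\le5k_0$ such that, for
every $s\geq0$ and $0\le t\le T_0/\eps^2$,
\[
\|\hat\Psi\|_{L^1}\le C\eps,\qquad\tn{\ul\Psi-\phi}\le C\eps^2,\qquad
\|\vartheta^{-1}\mathrm{Res}(\Psi)\|_{H^s}\le C\eps^{17/4}.
\]
The constants depend on $A$ only through $T_0$ and $\sup_T\|A\|_{H^4}$.
\end{lemma}

\begin{proof}
We keep the exact dispersion relation, as in Zakharov's derivation \cite{Z68}.
Let $I=\{\ell:||\ell|-k_0|\le\delta\}$, and let
$\psi=\eps\tilde A(X,T)\EE+c.c.$ have Fourier support in $I$. A \emph{form} of
degree $d$ is an expression
\[
\widehat{Q(\psi)}(k)=\int_{\ell_1+\dots+\ell_d=k}q(\ell_1,\dots,\ell_d)\,
\hat\psi(\ell_1)\cdots\hat\psi(\ell_d)
\]
with a bounded symbol $q$ on $I^d$. Its \emph{harmonic} $n$ is the part where
$\sum_p\sign\ell_p=n$. Put $\Delta=\sum_p||\ell_p|-k_0|$. If $\tilde A$ is
bounded in $H^4$ and $|q|\le C\Delta^e$ with $e\in\{0,1,2\}$, then
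\begin{equation}\label{form}
\|\widehat{Q(\psi)}\|_{L^1}+\eps^{1/2}\|Q(\psi)\|\le C\eps^{d+e}.
\end{equation}
Let $D_j=j\omega(k)-\sum_p\omega(\ell_p)$. For $d\le4$ and small $\delta$, (H2)
gives $|D_j|\ge c$ with two exceptions: $(j,|n|)=(+,1)$, and $n=0$ in case (a).

\emph{The carrier wave.} Let $Q_{2,j}$ have the symbol
$q_{2,j}=-j\rho(k)/(2D_j)$, and let $Q_2=Q_{2,+}+Q_{2,-}$. On the harmonic $0$,
\[
q_{2,j}=-\frac{j\rho(|k|)}
{2\big(j\omega(|k|)-|k|\int_0^1\omega'(\ell_1-\sigma k)\,d\sigma\big)} .
\]
In case (a) we cancel a factor $|k|$. In both cases $q_{2,j}$ is therefore real,
symmetric and Lipschitz on $I^2$. Define $\psi$ by
\[
\partial_t\psi=-i\omega\psi+\cC(\psi),\qquad
\cC(\psi)=-i\rho\,1_I(D)\big(\psi\,Q_2(\psi)\big),\qquad
\tilde A(0)=P_\eps A(0),
\]
where $P_\eps$ restricts to the frequencies $|\eps\xi|\le\delta$. This is an
ordinary differential equation in a Hilbert space. On each component of $I^3$
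the symbol of $\cC$ differs by $\OO(\Delta)$ from its value at the centre. By
\eqref{nu}, the central values produce $i\nu\eps^3|\tilde A|^2\tilde A\EE+c.c.$

So the equation for $\tilde A$ has a cubic term with a bounded symbol, and a
skew-adjoint linear part with symbol
$-\frac i2\omega''(k_0)\xi^2+\OO(\eps|\xi|^3)$. The function $P_\eps A$ solves
it up to an error $\OO(\eps)$ in $H^1$. As long as
$\|\tilde A-A\|_{H^1}\le1$, Gronwall's inequality in $H^1$ and the tame product
estimate in $H^4$ yield
\begin{equation}\label{tildeA}
\|\tilde A-A\|_{H^1}\le C\eps,\qquad
\|\tilde A\|_{H^4}+\|\partial_T\tilde A\|_{H^2}\le C .
\end{equation}
By continuity these bounds hold on $[0,T_0]$.

\emph{Higher harmonics.} Put $\Psi^0_j=\delta_{j,+}\psi+Q_{2,j}+Q_{3,j}+Q_{4,j}$
with forms $Q_{3,j},Q_{4,j}$ to be chosen, and let $Q_3=Q_{3,+}+Q_{3,-}$. The
operator $\partial_t+ij\omega$ multiplies the symbol of a form $Q$ by $iD_j$ and
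adds $Q'(\psi)\cC(\psi)$. Hence the terms of degree at most two in
$\mathrm{Res}_j(\Psi^0)$ vanish. Dividing by $iD_j$, we choose $Q_{3,j}$ and
then $Q_{4,j}$ to cancel
\[
\delta_{j,+}\cC+ij\rho(\psi Q_2)\qquad\text{and}\qquad
Q_{2,j}'(\psi)\cC+\tfrac i2j\rho(Q_2^2+2\psi Q_3).
\]
On the two exceptional harmonics we set their symbols to zero. All these forms
are real, since $\omega,\rho$ are odd. Three kinds of terms remain.

First, there is the part of the harmonics $\pm1$ of $i\rho(\psi Q_2)$ outside
$I$. There $\Delta>\delta$ and $\vartheta=1$, so \eqref{form} with $e=2$ bounds
it by $C\eps^{9/2}$. Second, there are forms of degree $5$ to $8$. Those of
degree $5$ have odd harmonics, where $\vartheta=1$, and the others are
$\OO(\eps^{11/2})$. So after applying $\vartheta^{-1}$ they are
$\OO(\eps^{9/2})$ in $L^2$. Third, in case (a) the harmonic $0$ of degree $4$
remains. Call it $F_j$, and let $F_j=0$ in case (b).

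\emph{The mean flow.} We claim that $F_j$ can be written with a symbol
$\OO(\Delta)$. For the term with the factor $\rho(k)$ this follows from
$|k|\le\Delta$. In $Q_{2,j}'(\psi)\cC$ the central values contribute
\[
2q_{2,j}(k_0,-k_0)\,\eps^4\big(i\nu|\tilde A|^4+c.c.\big)=0 .
\]
This proves the claim. With \eqref{tildeA} and Young's inequality we get
$F_j=\eps^5G_j(X,T)$, where $\hat G_j$ and $\partial_T\hat G_j$ are bounded in
$L^\infty$. Solve $(\partial_t+ij\omega)Y_j=-F_j$ with $Y_j(0)=0$. Then
$\hat Y_j$ is supported in $|k|\le4\delta$, where
$|j\omega(k)-c_gk|\ge c|k|$. One integration by parts gives
\[
|\hat Y_j(k,t)|=\eps^4\Big|\int_0^te^{i(j\omega(k)-c_gk)t'}
\hat G_j(k/\eps,\eps^2t')\,dt'\Big|\le C\eps^4\min(\eps^{-2},|k|^{-1}).
\]
Thus $\|\hat Y\|_{L^1}\le C\eps^4|\log\eps|$ and $\|Y\|\le C\eps^3$.

Let $\Psi=\Psi^0+Y$. This removes $F_j$ from the residual and adds
$\frac i2j\rho(2\ul\Psi^0\ul Y+\ul Y^2)$. After applying $\vartheta^{-1}$, the
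new term is $\OO(\eps^{9/2}|\log\eps|)$ in $L^2$. All Fourier supports lie in a
fixed compact set, so the residual estimate follows. The other two estimates
follow from \eqref{phi}--\eqref{tildeA} and the equations for $\psi$ and $Y$.
\end{proof}

\section{The error estimates}\label{error}

Let
\[
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Both the error $U-\Psi$ and the difference of two solutions satisfy an equation
\begin{equation}\label{lin}
\partial_tr=-i\omega\Sigma r-i\rho B(ar)+f
\end{equation}
with a real scalar coefficient $a$. Throughout we assume that
\begin{equation}\label{eta}
\tn{a-\phi}\le\eta,\qquad\eps^2\le\eta\le\eps,
\end{equation}
on a subinterval of $[0,T_0/\eps^2]$, and we write $R=\vartheta^{-1}r$. No
constant will depend on $\eta$.

\subsection{Normal form transforms}

The \emph{window} of a resonant mode $(j_n,k_n)$ is the set $|k-k_n|\le\delta$
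in the component $j_n$. By (H2), the modes $(+,\pm k_0)$ are not resonant. For
small $\delta$ and large $K$ the windows are therefore disjoint, lie in
$\delta<|k|<K$, and avoid the set $||k|-k_0|\le2\delta$ in the component $+$.

Let $\chi\in C_c^\infty(-\delta,\delta)$ be even, with $0\le\chi\le1$ and
$\chi=1$ on $[-\delta/2,\delta/2]$. Let $V^{res}$ be the sum, over all
resonances, of the operators
\[
-ij_1\rho\,\chi(D-k_1)\,\eps A\EE\,\chi(D-k_2)\qquad\text{and}\qquad
-ij_2\rho\,\chi(D-k_2)\,\eps\overline{A\EE}\,\chi(D-k_1),
\]
placed in the matrix entries $(j_1,j_2)$ and $(j_2,j_1)$ respectively. Let $\Pi$
be the Fourier projection onto $|k|\le2K$.

\begin{lemma}\label{nf}
There is a time-dependent linear map $R\mapsto Z$ with
\begin{equation}\label{ZR}
\|Z\|\le C\|R\|,\qquad\|\Pi R\|\le C\|Z\|+C\eps\|R\|,
\end{equation}
and with $Z=R+\OO(\eps\|R\|)$ on the windows, such that \eqref{lin} implies
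\begin{equation}\label{Z}
\partial_tZ=(-i\omega\Sigma+V^{res})Z+g,\qquad
\|g\|\le C\big(\eta\|R\|+\|\vartheta^{-1}f\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a term \emph{admissible} if it obeys the bound for $g$. Up to admissible
terms, $(\partial_t+i\omega\Sigma)\Pi R=VR$, where $V$ has the Fourier kernel
$v\,\hat\phi(k-k')$ with
\[
v_{jj'}(k,k')=-ij\,1_{|k|\le2K}\,\rho(k)\vartheta(k')/\vartheta(k).
\]
The function $v$ is uniformly bounded. Put
\[
\Phi_{jj'}(k,k')=j\omega(k)-j'\omega(k')-\omega(k-k')=-\Phi_{j'j}(k',k).
\]
If $N$ has the kernel $p\,\hat\phi(k-k')$, then by \eqref{phi} the operator
$\partial_tN+i[\omega\Sigma,N]$ has the kernel $i\Phi p\,\hat\phi(k-k')$, up to
$\OO(\eps^3\|p\|_\infty)$. Products and quotients of kernels are taken
entrywise.

We split $v=v^{res}+v^0+v^1+v^2$. The part $v^{res}$ is $v$ times the cut-offs
$\chi(k-k_1)\chi(k'-k_2)$ and $\chi(k-k_2)\chi(k'-k_1)$ in the entries used for
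$V^{res}$. By \eqref{phi} its operator is $V^{res}+\OO(\eps^2)$. In case (a),
let $v^0=v\,1_{|k|\le\delta}$ in the entries with $j'=+$, and let
$v^1=v\,1_{|k'|\le\eps}$. Otherwise these parts are zero. The operator of $v^1$
is $\OO(\eps^2)$.

We claim that $|v^2|\le C|\Phi|$ on the support of $\hat\phi(k-k')$. Consider
$\Phi$, with its one-sided limits, on the lines $k-k'=\pm k_0$. By (H2) it
vanishes only at the resonances and, in case (a), at $k=0$ with $j'=+$ and at
$k'=0$ with $j=+$. The function $v^2$ vanishes in fixed neighbourhoods of the
zeros of the first two kinds. Near a zero of the third kind, (H2)(a) gives
\[
|\Phi|=|\omega(k)-\omega(k-k')-j'\omega(k')|\ge c|k'|,
\]
while $|v^2|\le C\vartheta(k')1_{|k'|>\eps}\le C|k'|$. Elsewhere in $|k|\le2K$
we have $|\Phi|\ge c$ by compactness, if $\delta_1$ is small. This proves the
claim.

Let $N$ have the kernel $(iv^2/\Phi)\hat\phi$. Then $N=\OO(\eps)$, and $N$
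involves only bounded frequencies. So $N(\partial_t+i\omega\Sigma)R$ is
admissible, and $Z_1=(\Pi+N)R$ satisfies
\[
(\partial_t+i\omega\Sigma)Z_1=(V^{res}+V^0)Z_1+\text{admissible terms},
\]
where $V^0$ is the operator of $v^0$.

On the support of $v^0\hat\phi$ we have $|\Phi|\ge c|k|$ by (H2)(a), so
$|v^0/\Phi|\le C/\eps$. The operator $N^0$ with kernel $(iv^0/\Phi)\hat\phi$ is
therefore $\OO(1)$, and
$\partial_tN^0+i[\omega\Sigma,N^0]=-V^0+\OO(\eps^2)$. Both $V^0$ and $N^0$ act
only on the set $||k'|-k_0|\le2\delta$ in the component $+$, and both map into
$|k|\le\delta$. Hence
\[
N^0N^0=N^0V^0=N^0V^{res}=V^{res}N^0=0 .
\]
In particular $(1+N^0)^{-1}=1-N^0$, and $Z=(1+N^0)Z_1$ has all the stated
properties.
\end{proof}

\subsection{The resonant modes on the time scale of the NLS}

Outside the windows, the homogeneous part of \eqref{Z} is unitary. The rest
splits into one system for each resonance. Write the part of $Z$ in the window
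of $(j_n,k_n)$ as
\[
\eps^{1/2}z_n(X,\tau)\,e^{i(k_nx-j_n\omega(k_n)t)},\qquad\tau=\eps t .
\]
This preserves $L^2$ norms. By \eqref{reson}, $z=(z_1,z_2)$ solves
\begin{equation}\label{block}
\partial_\tau z=L_\eps(\eps\tau)z+\tilde g,\qquad
L_\eps(T)=-i\Lambda+\varrho\,\chi_\eps\cA(T)\chi_\eps,\qquad
\|\tilde g\|\le\eps^{-1}\|g\| .
\end{equation}
Here $\chi_\eps=\chi(\eps D_X)$,
$\varrho=\diag\big(-ij_n\rho(k_n+\eps D_X)\big)$, and
\[
\Lambda=\diag\big(\eps^{-1}\Omega_n(\eps D_X)\big),\qquad
\Omega_n(\xi)=j_n\big(\omega(k_n+\xi)-\omega(k_n)\big)-c_g\xi
\quad\text{for }|\xi|\le\delta .
\]
We continue $\Omega_n$ affinely to a $C^1$ function on $\R$ and regard $L_\eps$
as an operator on $L^2(\R,\C^2)$. Then $\Omega_n'$ is Lipschitz. If $c_n\ne0$
and $\delta$ is small, then $\frac12\le\Omega_n'/c_n\le2$.

For a stable resonance and small $\delta$, the symbols $j_n\rho$ have a common
strict sign on the two windows. Since $\chi_\eps\cA\chi_\eps$ is self-adjoint,
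the homogeneous equation conserves
\begin{equation}\label{stable}
\sum_{n=1}^2\big\||\rho(k_n+\eps D_X)|^{-1/2}z_n\big\|^2 ,
\end{equation}
which is equivalent to $\|z\|^2$ on the windows. This is the three-wave
invariant used in \cite{S05}.

Now consider an unstable resonance and assume (L). Let
$d_\sigma(X)=\sup_{|T-T'|\le\sigma}|A(X,T)-A(X,T')|$. As $\sigma\to0$, it tends
to $0$ uniformly, and in $L^1$ by dominated convergence. Choose $\sigma_l>0$
with $\|d_{\sigma_l}\|_{L^1\cap L^\infty}\le4^{-l}$, and define $W>0$ by
\[
W^2=e^{-X^2}+\sup_T|A|+\sum_{l\ge1}2^ld_{\sigma_l}.
\]
Then $W\in L^2\cap L^\infty$ and $\cA=WMW$ with $M\in C([0,T_0],L^\infty)$. For
$\re\lambda>0$ put
\[
\cK(\lambda)=W\varrho\,\chi_\eps^2(\lambda+i\Lambda)^{-1}W .
\]

\begin{lemma}\label{BS}
Let $J\subset[0,T_0]$ be compact. Let $\mathcal U$ be the half-plane
$\re\lambda\ge0$ or a line $\re\lambda=\mu>0$. If $\rho_1\rho_2<0$ and
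$c_1c_2<0$, assume that $\fa(i\beta\lambda;\gamma A(\cdot,T))\ne0$ on
$\mathcal U\times J$. Then for small $\eps$
\[
\|\cK(\lambda)\|+\big\|(1-\cK(\lambda)M(T))^{-1}\big\|\le C
\qquad\text{for }\lambda\in\mathcal U,\ \re\lambda>0,\ T\in J .
\]
\end{lemma}

\begin{proof}
\emph{Removing the dispersion.} Define $\xi_n$ by
$\Omega_n(\eps\xi_n)=-\eps\im\lambda$. Put $\tilde c_n=\Omega_n'(\eps\xi_n)$ and
$b_n(\xi)=-ij_n\rho(k_n+\xi)\chi(\xi)^2$. For all $\xi\in\R$,
\[
\Big|\frac{b_n(\eps\xi)}{\lambda+i\eps^{-1}\Omega_n(\eps\xi)}
-\frac{b_n(\eps\xi_n)}{\re\lambda+i\tilde c_n(\xi-\xi_n)}\Big|\le C\eps .
\]
Indeed, both denominators have modulus at least $c|\xi-\xi_n|$, they differ by
$\OO(\eps|\xi-\xi_n|^2)$, and the numerators differ by $\OO(\eps|\xi-\xi_n|)$.
So $\cK=\tilde\cK+\OO(\eps)$ uniformly in $\lambda$, where
$\tilde\cK=\diag(\tilde\cK_1,\tilde\cK_2)$ has the integral kernels
\begin{equation}\label{kernel}
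\frac{b_n(\eps\xi_n)}{|\tilde c_n|}\,W(X)\,e^{p_n(X-Y)}\,1_{c_n(X-Y)>0}\,W(Y),
\qquad p_n=i\xi_n-\frac{\re\lambda}{\tilde c_n}.
\end{equation}
They are bounded by $CW(X)W(Y)$. Hence $\|\cK\|\le C$, and it suffices to invert
$1-\tilde\cK M$ with a uniform bound.

\emph{The case $c_1c_2>0$.} Both kernels live on the same side of the diagonal.
The kernel of $(\tilde\cK M)^l$ is thus bounded by $C^lW(X)W(Y)/(l-1)!$, and the
Neumann series converges uniformly.

\emph{The case $c_1c_2<0$, large $|\lambda|$.} As explained in Section
\ref{class}, we may assume $c_1<0<c_2$. The numbers $\xi_1,\xi_2$ have opposite
signs and $|\xi_n|\ge c|\im\lambda|$. So $p=p_2-p_1$ satisfies $\re p\le0$ and
$|p|\ge c|\lambda|$. The kernel of $\tilde\cK_1M_{12}\tilde\cK_2$ is bounded by
\[
CW(X)W(Y)\,\sup_{X_0}\Big|\int_{X_0}^\infty e^{p(X'-X_0)}A(X',T)\,dX'\Big| .
\]
The supremum is at most $\|A\|_{L^1}$, and it is $\OO(1/|p|)$ when $A$ is
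replaced by a function in $C_c^1$. Since $\{A(\cdot,T)\}$ is compact in $L^1$,
it tends to $0$ as $|\lambda|\to\infty$, uniformly in $T$ and $\eps$. The same
holds for $\tilde\cK_2M_{21}\tilde\cK_1$. Hence there is $\lambda_0$ such that
$\|(\tilde\cK M)^2\|\le\frac12$ for $|\lambda|\ge\lambda_0$, which gives the
bound in this range.

\emph{The case $c_1c_2<0$, $|\lambda|\le\lambda_0$.} Now $\xi_n$ is bounded, so
$p_n=-\lambda/c_n+\OO(\eps)$, $\tilde c_n=c_n+\OO(\eps)$ and
$b_n(\eps\xi_n)=-i\rho_n+\OO(\eps)$. Let $\cK^0(\lambda)$ be given by
\eqref{kernel} with these limiting values. By dominated convergence,
$\tilde\cK\to\cK^0$ uniformly in the Hilbert--Schmidt norm, and $\cK^0$ is
continuous in this norm on $\re\lambda\ge0$. By compactness of the parameter set
and the Fredholm alternative, it remains to show that $1-\cK^0M$ is injective on
$\mathcal U\times J$.

If $\rho_1\rho_2=0$, this follows from $(\cK^0M)^2=0$. Otherwise let
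$y=\cK^0My$. Then $y=Wz$ with a bounded function $z$ satisfying
\begin{equation}\label{inteq}
z_n(X)=-\frac{i\rho_n}{|c_n|}\int_{c_n(X-Y)>0}e^{-\lambda(X-Y)/c_n}
(\cA z)_n(Y)\,dY,\qquad n=1,2 .
\end{equation}
In particular $L_0z=\lambda z$. Consider all solutions of this differential
equation that are bounded on $(-\infty,X_0]$ and satisfy \eqref{inteq} for
$n=2$. If such a solution has $z_1(X_0)=0$, then on this half-line
$\sup|z|\le C\|A\|_{L^1(-\infty,X_0)}\sup|z|$. For very negative $X_0$ this
forces $z=0$. So these solutions form a space of dimension at most one. It
contains the solution that corresponds to $F^-$ under \eqref{subst}. Thus our
$z$ corresponds to a multiple of $F^-$ and, by the same argument at $+\infty$,
to a multiple of $F^+$. Since $\fa\ne0$, we conclude that $z=0$.
\end{proof}

\begin{lemma}\label{prop}
Under the assumptions of Theorem \ref{valid}, solutions of \eqref{Z} satisfy
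\[
\|Z(t)\|\le C\|Z(0)\|+C\int_0^t\|g\|\,dt',\qquad0\le t\le T_0/\eps^2 .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and \eqref{stable}, it suffices to bound the propagator of
\eqref{block} for an unstable resonance. For fixed $X$, we substitute
$\xi\mapsto\eps^{-1}\Omega_n(\eps\xi)$ and use Plancherel's theorem in $\tau$.
This gives $\int_\R|(e^{-i\tau\Lambda}z)(X)|^2d\tau\le C\|z\|^2$. Integration
against $W^2$ and duality yield
\begin{equation}\label{smooth}
\|We^{-i\tau\Lambda}z\|_{L^2_{\tau,X}}\le C\|z\|,\qquad
\Big\|\int e^{i\tau\Lambda}WF\,d\tau\Big\|\le C\|F\|_{L^2_{\tau,X}} .
\end{equation}

Let $z$ solve the homogeneous equation on an interval of length at most
$\sigma/\eps$, which we translate to $[0,\tau_1]$. Let $M_0$ be the value of $M$
at its left end. Put $y=W\chi_\eps z$ and $F=(M-M_0)y$. For $\tau>\tau_1$ set
$F=0$, and continue $z$ so that
\[
\partial_\tau z=-i\Lambda z+\varrho\chi_\eps W(M_0y+F)\qquad\text{for all }\tau>0.
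\]
For large $\re\lambda$, the Laplace transforms satisfy
\[
\tilde y=(1-\cK M_0)^{-1}\big(W\chi_\eps(\lambda+i\Lambda)^{-1}z(0)
+\cK\tilde F\big).
\]
By \eqref{smooth}, (S) and Lemma \ref{BS}, the right-hand side lies in the
$L^2$-valued Hardy space of $\re\lambda>0$. The Paley--Wiener theorem gives
\[
\|y\|_{L^2_{\tau,X}}\le C\|z(0)\|+C\|F\|_{L^2_{\tau,X}} .
\]
Since $M$ is uniformly continuous in $T$, the last term can be absorbed for a
small $\sigma$ independent of $\eps$. Duhamel's formula and the second estimate
in \eqref{smooth} now give $\|z(\tau)\|\le C\|z(0)\|$ on $[0,\tau_1]$. At most
$1+T_0/\sigma$ such intervals cover $[0,T_0/\eps]$.
\end{proof}

\subsection{An energy for the high frequencies}

Let $\theta_0$ be smooth and even with values in $[0,1]$, equal to $0$ on
$[-1,1]$ and to $1$ outside $[-2,2]$. Put $\theta=\theta_0(\cdot/K)$. In Fourier
kernels we now write $\xi=(k+k')/2$ and $\ell=k-k'$. We denote by $p[a]$ the
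operator with kernel $p(\xi,\ell)\hat a(\ell)$. Its Weyl symbol is
$(p(\xi,D)a)(x)$. For real $p$ and $a$, its adjoint has the kernel
$p(\xi,-\ell)\hat a(\ell)$. We use the paraproduct
\[
T_a=\chi_0[a],\qquad\chi_0(\xi,\ell)=\theta_0(\xi/4)\big(1-\theta_0(4\ell/\xi)\big),
\]
whose kernel is supported in $|\xi|\ge4$, $|\ell|\le|\xi|/2$. The usual
remainder estimates are
\begin{equation}\label{para}
\|ar-T_ar\|_{H^\alpha}\le C\|a\|_{W^{m,\infty}}\|r\|,\qquad
\|\tfrac12r^2-T_rr\|_{H^{s+\alpha}}\le C\|r\|_{H^s}^2
\end{equation}
for scalar $r$, $m>\alpha$ and $s>\alpha+\frac12$. If $\hat a$ is supported in
$|\ell|\le5k_0$, then $ar-T_ar$ has Fourier support in a fixed compact set. For
large $K$ and all $s\ge0$ we then have
\begin{equation}\label{para2}
\theta(ar-T_ar)=0,\qquad\|ar-T_ar\|_{H^{s+\alpha}}\le C\|\hat a\|_{L^1}\|r\| .
\end{equation}

\begin{lemma}\label{high}
There is an integer $m>\alpha$, depending only on $\alpha$, with the following
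property. Let $s\ge0$, assume \eqref{eta}, and let
$r\in C_tH^{s+\alpha}\cap C^1_tH^s$ solve
$\partial_tr=-i\omega\Sigma r-i\rho BT_ar+f$. Then there is an energy $\cE_s(t)$
with
\begin{gather*}
\big|\cE_s-\|\theta r\|_{H^s}^2\big|\le C\eps\|r\|_{H^s}^2,\\
\partial_t\cE_s\le C\|r\|_{H^s}\big(\eta\|r\|_{H^s}+\|\theta f\|_{H^s}
+\eps\|f\|_{H^s}\big).
\end{gather*}
The constants depend on $\rho$ only through the bounds in (H1).
\end{lemma}

\begin{proof}
The function $y=\theta_0\langle D\rangle^sr$ solves
$\partial_ty=-iPy+\theta_0\langle D\rangle^sf$, where
\[
P=\theta_0(2D)\omega\Sigma+P_1,\qquad P_1=B\,p[a],\qquad
p=\chi_0\,\rho(k)\langle k\rangle^s\langle k'\rangle^{-s}.
\]
Here $|\partial_\xi^l\partial_\ell^np|\le C\langle\xi\rangle^{\alpha-l-n}$.
Write $\cD(S)=\partial_tS+i(P^*S-SP)$. We shall construct
$S=\theta^2+\OO(\eps)$ with
\begin{equation}\label{goal}
\re\langle\cD(S)y,y\rangle\le C\eta\|y\|^2 .
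\end{equation}
Then $\cE_s=\re\langle Sy,y\rangle$ has the required properties.

\emph{Step 1: weighted symbols.} Let $a_2=a-\phi$, $w=\langle x\rangle^{-2}$ and
\[
h=\eps^2w+w*\Big(|\phi_1|^2+\sum_{n\le m}|\partial_x^na_2|^2\Big),\qquad
H(x)=\int_{-\infty}^xh .
\]
Then $0<h\le C\eps^2$, $|\partial_x^nh|\le C_nh$,
$h(x)\le2\langle x-x'\rangle^2h(x')$ and $0\le H\le C\eps$. The function
$(\partial_t+c_g\partial_x)|\phi_1|^2$ is $\OO(\eps^3)$ in $L^1$, and
$\|a_2\|_{H^m}\|\partial_ta_2\|_{H^m}\le\eta^2/\eps\le\eta$. Therefore
$|\partial_tH|\le C\eta$.

Let $\cS_n^d$ denote the symbols with
$|\partial_x^e\partial_\xi^l\sigma|\le C_{e,l}\,h^{n/2}\langle\xi\rangle^{d-l}$,
and also their Weyl quantizations. The weights $h^{n/2}\langle\xi\rangle^d$ are
uniformly admissible for the metric $dx^2+\langle\xi\rangle^{-2}d\xi^2$. We use
two facts of the Weyl calculus \cite[Theorems 18.5.4 and 18.6.3]{Ho85}.
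Operators in $\cS_0^0$ are bounded on $L^2$. The composition of
$\sigma\in\cS_n^d$ and $\sigma'\in\cS_{n'}^{d'}$ has the symbol $\sigma\sigma'$
modulo $\cS_{n+n'}^{d+d'-1}$. Note also that $\cS_{n+1}^d\subset\eps\cS_n^d$ and
$H\in\eps\cS_0^0$. Moreover,
\begin{equation}\label{comm}
i[\sigma,H]=h\,\partial_\xi\sigma\quad\text{modulo }\cS_{n+2}^{d-2},
\qquad\sigma\in\cS_n^d .
\end{equation}
To see this, write $H(x')-H(x)$ as an integral of $h$ and integrate by parts in
$\xi$. The commutator then has the amplitude
$\partial_\xi\sigma(\frac{x+x'}2,\xi)\int_0^1h(x+t'(x'-x))\,dt'$, and reduction
to a Weyl symbol gives \eqref{comm}.

We use these rules finitely often, and each use involves finitely many
seminorms. So only a number $m_0(\alpha)$ of $x$-derivatives of the symbols is
needed, and by mollification no more need exist. We take $m>\max(\alpha,m_0+3)$.

Let $\Gamma^d$ be the class of functions $q(\xi,\ell)$ with
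$|\partial_\xi^l\partial_\ell^nq|\le C_{l,n}\langle\xi\rangle^{d-l}$. For such
$q$, the convolution kernel of $\partial_\xi^lq(\xi,D)\langle D\rangle^{-2}$ is
bounded by $C\langle\xi\rangle^{d-l}w$. We also have
$w*|g|\le C(w*|g|^2)^{1/2}$ for every function $g$, and $\hat\phi$ has compact
support. Hence $q[\phi]$, $q[a_2]$, $(\ell q)[\phi]$ and $(\ell q)[a_2]$ belong
to $\cS_1^d$. In particular, $P_1$ has the symbol $p_0B$ modulo
$\cS_1^{\alpha-1}$, with the real function $p_0=p(\xi,0)a(x)$.

\emph{Step 2: two modified energies.} Let $\alpha_*=\max(\alpha-1,0)$, and let
$G=\diag(G_+,G_-)$ be either $\mathrm{Id}$ or $\Sigma$. We construct
\begin{equation}\label{SG}
S^G\in\theta^2G+\cS_1^0\qquad\text{with}\qquad
\cD(S^G)\in\cS_2^{\alpha_*}+\OO(\eta).
\end{equation}
A direct computation gives $\cD(\theta^2G)=-i\,\mathsf n[a]$, where
\[
\mathsf n_{jj'}=jG_j\theta(k)^2p(\xi,\ell)-j'G_{j'}\theta(k')^2p(\xi,-\ell).
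\]
We have $\mathsf n\in\Gamma^\alpha$ and
$\mathsf n_{jj}/\ell\in\Gamma^{\alpha-1}$. On the support of $\mathsf n$, the
numbers $k,k'$ have the same sign, are comparable to $\xi$, and exceed $K/2$ in
modulus. Put
\[
q^{(1)}_{jj'}=\frac{\mathsf n_{jj'}\,\chi(|\ell|-k_0)}{\Phi_{jj'}(k,k')},\qquad
q^{(2)}_{jj'}=\frac{\mathsf n_{jj'}}{j\omega(k)-j'\omega(k')} .
\]
For large $K$, (H1) gives $|\omega(k)+\omega(k')|\ge c|\xi|^\alpha$ and
$|\omega(k)-\omega(k')|\ge c|\ell||\xi|^{\alpha-1}$. For
$||\ell|-k_0|\le\delta$ we also have $|\Phi_{j,-j}|\ge c|\xi|^\alpha$ and
$|\Phi_{jj}|\ge c|\xi|^{\alpha_*}$. When $\alpha\le1$, the last bound follows
for small $\delta$ from (H3) and the boundedness of $\omega'$. Together with the
derivative bounds in (H1), this shows $q^{(1)},q^{(2)}\in\Gamma^0$.

The operator $S_1=q^{(1)}[\phi]+q^{(2)}[a_2]$ lies in $\cS_1^0$. It is
self-adjoint, because numerators and denominators change sign when $(j,k)$ and
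$(j',k')$ are exchanged. By construction,
\[
\cD(\theta^2G+S_1)=q^{(1)}[(\partial_t+i\omega)\phi]+q^{(2)}[\partial_ta_2]
+i(P_1^*S_1-S_1P_1).
\]
The first two terms are $\OO(\eta)$.

Let $\sigma$ be the Hermitian symbol of $S_1$. Expansion at $\ell=0$ shows that
$\sigma_{+-}$ equals the real function
$a(x)\mathsf n_{+-}(\xi,0)/(2\omega(\xi))$ modulo $\cS_1^{-\min(1,\alpha)}$.
Modulo $\cS_2^{\alpha_*}$, the third term therefore has the symbol
\[
ip_0\big(B^T\re\sigma-(\re\sigma)B\big)
=ip_0\sigma_0\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sigma_0=2\re\sigma_{+-}-\sigma_{++}-\sigma_{--},
\]
where $\re\sigma$ is taken entrywise. Let $S_2\in\cS_2^0$ have the symbol
$-\frac{p_0\sigma_0}{2\omega}\,\Sigma B$. The matrix $\Sigma B$ has all entries
equal to $1$, so
\[
(\Sigma B)B=B^T(\Sigma B)=0,\qquad
[\Sigma,\Sigma B]=\begin{pmatrix}0&2\\-2&0\end{pmatrix}.
\]
Also $\partial_tS_2=\OO(\eps^2)$. Thus $\cD(S_2)$ cancels the above symbol
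modulo $\cS_2^{\alpha-1}+\OO(\eps^2)$, and $S^G=\theta^2G+S_1+S_2$ satisfies
\eqref{SG}. If $\alpha\le1$, then $\cS_2^{\alpha_*}=\OO(\eps^2)$, and
$S=S^{\mathrm{Id}}$ satisfies \eqref{goal}.

\emph{Step 3: the remaining derivatives.} Let $\alpha>1$. The even function
$\omega'$ has a constant sign $\iota$ for $|\xi|\ge K$. With a constant
$C_*\ge1$ put
\[
S=S^{\mathrm{Id}}-\iota C_*S^\Sigma H .
\]
We have
$\cD(S^\Sigma H)=\cD(S^\Sigma)H+S^\Sigma\big(\partial_tH+i[P,H]\big)$. By
\eqref{comm}, \eqref{SG} and $\Sigma^2=\mathrm{Id}$,
\[
\iota\,\cD(S^\Sigma H)\in\sqrt h\,(\theta^2|\omega'|)(D)\,\sqrt h
+\eps\cS_2^{\alpha-1}+\cS_2^{\alpha-2}+\OO(\eta).
\]
Let $Y_d=\|\langle D\rangle^{d/2}(\sqrt h\,y)\|^2$. For $Q\in\cS_2^d$, the
operator $\langle D\rangle^{-d/2}h^{-1/2}Qh^{-1/2}\langle D\rangle^{-d/2}$ lies
in $\cS_0^0$, so $|\langle Qy,y\rangle|\le CY_d$. Since
$\theta^2|\omega'|\ge c\langle\xi\rangle^{\alpha-1}-C$, we obtain
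\[
\re\langle\cD(S)y,y\rangle\le(C+CC_*\eps-cC_*)Y_{\alpha-1}
+CC_*\big(Y_{\alpha-2}+Y_0+\eta\|y\|^2\big),
\]
with $c,C$ independent of $C_*$. By interpolation,
$CY_{\alpha-2}\le\frac c2Y_{\alpha-1}+C'Y_0$, and $Y_0\le C\eps^2\|y\|^2$.
Choosing first $C_*$ large and then $\eps$ small proves \eqref{goal}.
\end{proof}

\subsection{Closing the estimates}

Since $\theta=\vartheta=1$ for $|k|\ge2K$, estimate \eqref{ZR} and Lemma
\ref{high} give
\begin{equation}\label{equiv}
\|R\|_{H^s}^2\le C\|Z\|^2+2\cE_s,\qquad\|Z\|^2+|\cE_s|\le C\|R\|_{H^s}^2 .
\end{equation}
The difference $r=\tilde U-U$ of two solutions satisfies \eqref{lin} with $f=0$
and $a=(u+\tilde u)/2$. If \eqref{eta} holds, we apply \eqref{para2} to $\phi$
and \eqref{para} to $a-\phi$. Lemmas \ref{nf} and \ref{high} then give
\begin{equation}\label{diff}
\|g\|\le C\eta\|R\|,\qquad\partial_t\cE_0\le C\eta\|R\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{valid}]
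Let $s\ge\max(m+\alpha+2,s_A+1)$, and let $(u_0^\eps,v_0^\eps)$ correspond to
$U=\Psi(0)$. We first multiply $\rho$ and the initial data by
$1-\theta_0(D/N)$, with $N$ large. The system becomes an ordinary differential
equation for band-limited functions. Lemmas \ref{res}, \ref{nf} and \ref{prop}
involve $\rho$ only at bounded frequencies, and Lemma \ref{high} holds uniformly
in $N$.

Let $r=U-\Psi$. Then $\|R(0)\|_{H^s}\le C\eps^{5/2}$. Consider the maximal
interval in $[0,T_0/\eps^2]$ on which $\|R\|_{H^s}\le\eps^2$. There $r$ solves
\eqref{lin} with $a=\ul\Psi+\frac12\ul r$ and $f=-\mathrm{Res}(\Psi)$. In
particular $\|\partial_tr\|_{H^{s-\alpha}}\le C\eps^2$. So both this coefficient
and $u=\ul\Psi+\ul r$ satisfy \eqref{eta} with $\eta=C\eps^2$. Lemmas \ref{res},
\ref{nf} and \ref{prop} and the Cauchy--Schwarz inequality yield
\[
\|Z(t)\|^2\le C\eps^{9/2}+C\eps^2\int_0^t\|R\|^2\,dt' .
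\]
The function $r$ also solves the equation of Lemma \ref{high}, with $a=u$ and
\[
f_j=-\mathrm{Res}_j(\Psi)-ij\rho\big(\ul\Psi\,\ul r-T_{\ul\Psi}\ul r\big)
-ij\rho\big(\tfrac12\ul r^2-T_{\ul r}\ul r\big).
\]
By \eqref{para} and \eqref{para2},
$\|\theta f\|_{H^s}+\eps\|f\|_{H^s}\le C\eps^{17/4}+C\eps^2\|r\|_{H^s}$. Hence
\[
\partial_t\cE_s\le C\eps^2\big(\|R\|_{H^s}^2+\eps^{9/2}\big).
\]
Now \eqref{equiv} and Gronwall's inequality give $\|R\|_{H^s}\le C\eps^{9/4}$.
For small $\eps$ this improves the assumed bound, so it holds on all of
$[0,T_0/\eps^2]$.

The truncated solutions are bounded in
$L^\infty_tH^s\cap W_t^{1,\infty}H^{s-\alpha}$ uniformly in $N$. A subsequence
converges weakly-$*$ and locally uniformly. Its limit solves \eqref{QDS}, obeys
$\|U-\Psi\|_{H^s}\le C\eps^{9/4}$, and is continuous in $H^{s-1}$ by
interpolation. The asserted error bound follows from Lemma \ref{res} and
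\eqref{phi}. Without unstable resonances, $A$ has entered only through $T_0$ and
its Sobolev bound.

Finally, let $\tilde U\in L^\infty_tH^s$ be a solution with the same data. It is
also continuous in $H^{s-1}$. As long as $\|\tilde U-U\|_{H^{s-1}}\le\eps^2$,
estimate \eqref{diff} holds with $\eta=C\eps^2$. Then Lemma \ref{prop},
\eqref{equiv} and Gronwall's inequality give $\tilde U=U$. By continuity this
holds on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
\emph{The perturbation.} By Section \ref{class}, there is a resonance with
$c_1c_2<0$ whose operator $L_0$ at $T=0$ has an eigenvalue $\lambda_*$ with
$\re\lambda_*>0$. The operator $\lambda_*-L_0:H^1\to L^2$ is a compact
perturbation of an invertible one. So there is $\varphi\in H^1$ with
$\|\varphi\|=1$ and $L_0^*\varphi=\bar\lambda_*\varphi$. By dominated
convergence in Fourier space,
\begin{equation}\label{adj}
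\|L_\eps(0)^*\varphi-\bar\lambda_*\varphi\|\to0\qquad\text{as }\eps\to0 .
\end{equation}
In the variables $U$, with unit vectors $\mathbf e_\pm$, we set
\[
w^\eps=\sum_{n=1}^2\eps^{1/2}(\chi_\eps\varphi_n)(\eps x)\,e^{ik_nx}\,
\mathbf e_{j_n}+c.c.
\]
The complex conjugate lies in the windows of the mirror image. This is a
different resonance, since otherwise $c_1=c_2$.

Each function $\fa$ has at most countably many zeros in $\im\zeta>0$. So we can
fix $\mu\in(0,\re\lambda_*)$ such that Lemma \ref{BS} applies to every unstable
resonance, with $J=\{0\}$ and the line $\re\lambda=\mu$. On this line let
$(\lambda-L_\eps(0))z=F$. Then $y=W\chi_\eps z$ solves
$(1-\cK M)y=W\chi_\eps(\lambda+i\Lambda)^{-1}F$, and
$z=(\lambda+i\Lambda)^{-1}(F+\varrho\chi_\eps WMy)$. Therefore
\begin{equation}\label{resolvent}
\|z\|\le C\|(\lambda-L_\eps(0))z\|,\qquad\re\lambda=\mu .
\end{equation}

\emph{A weighted estimate.} Let $\kappa\le\frac12$ and $T_1=\min(\kappa,T_0)$.
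The constants below do not depend on $\kappa$, and $\eps$ is small in terms of
$\kappa$. Suppose that $U$ and $\tilde U$ both satisfy \eqref{close}, and that
$r=\tilde U-U$ has $r(0)=d\,w^\eps$. Since $A$ is smooth,
$\tn{\eps\psi_{NLS}-\phi}\le C\eps^2$. So \eqref{diff} holds with
$\eta=2\kappa\eps$. We use the time $\tau$, put $\tau_1=\eps t_1$, and write
\[
\|F\|_\mu^2=\int_0^{\tau_1}e^{-2\mu\tau}\|F\|^2d\tau,\qquad
b_0=\|R(0)\|+e^{-\mu\tau_1}\|R(\tau_1)\| .
\]
For $T\le T_1$ we have $\|A(T)-A(0)\|_\infty\le C\kappa$. Thus each system
\eqref{block} takes the form
\begin{equation}\label{frozen}
\partial_\tau z=L_\eps(0)z+F,\qquad\|F\|\le C\kappa\|R\| .
\end{equation}

For an unstable resonance, continue $z$ to $[-1,\tau_1+1]$ by the group
$e^{\tau L_\eps(0)}$, whose norm is at most $e^{C|\tau|}$. Cut it off linearly
on the two added intervals. The Fourier transform of $e^{-\mu\tau}z$ in $\tau$
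and \eqref{resolvent} then give
\[
\|z\|_\mu\le Cb_0+C\kappa\|R\|_\mu .
\]
All other parts of $Z$ have bounded propagators, so they obey the same estimate
by Duhamel's formula and Young's inequality. By \eqref{diff},
\[
2\mu\int_0^{\tau_1}e^{-2\mu\tau}\cE_0\,d\tau
=\cE_0(0)-e^{-2\mu\tau_1}\cE_0(\tau_1)
+\int_0^{\tau_1}e^{-2\mu\tau}\partial_\tau\cE_0\,d\tau
\le Cb_0^2+C\kappa\|R\|_\mu^2 .
\]
With \eqref{equiv} we conclude that $\|R\|_\mu\le Cb_0$ if $\kappa$ is small.

\emph{Growth.} Let $z$ belong to the resonance chosen at the beginning, and let
$\Theta=\langle z,\varphi\rangle$. By \eqref{adj} and \eqref{frozen},
$|\Theta'-\lambda_*\Theta|\le C\kappa\|R\|$. We integrate backwards from
$\tau_1$ and use $\re\lambda_*>\mu$. This gives
\[
|\Theta(0)|\le e^{-\mu\tau_1}|\Theta(\tau_1)|+C\kappa\|R\|_\mu
\le Ce^{-\mu\tau_1}\|R(\tau_1)\|+C\kappa\|R(0)\| .
\]
We have $\|R(0)\|\le2d$, and $\Theta(0)=d(1+o(1))$ by Lemma \ref{nf}. For small
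$\kappa$ it follows that $d\le Ce^{-\mu\tau_1}\|R(\tau_1)\|$.

On the other hand, \eqref{close} gives $\|\tilde u-u\|_{H^m}\le C\eps^{1/2}$,
and then \eqref{QDS} gives $\|\partial_t(\tilde v-v)\|\le C\eps^{1/2}$. Hence
\[
\|R(\tau_1)\|\le C\eps^{-1}\big(d+\eps^{1/2}(1+t_1)\big)\le C\eps^{-5/2}.
\]
So $d\le C\eps^{-5/2}e^{-\mu\eps t_1}$. For small $\eps$ this contradicts the
assumption on $d$.
\end{proof}

\section{Discussion}\label{discussion}

The water wave model \eqref{ww}, which is also considered in \cite{H20}, has
\[
\omega(k)=\rho(k)=\sign(k)\sqrt{k\tanh(k)(1+bk^2)} .
\]
This function is real analytic and increasing, and (H1) holds with
$\alpha=\frac32$ for $b>0$ and $\alpha=\frac12$ for $b=0$. For $0<b<\frac13$,
unstable resonances occur for suitable $k_0$ \cite{SSZ15,D21}. They are harmless
for localized packets.

\begin{corollary}\label{water}
Let $b\ge0$. For all $k_0>0$ with at most four exceptions, \eqref{ww} satisfies
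(H1)--(H3) and $\cG=\emptyset$. Thus Theorem \ref{valid} applies to every
solution $A\in C([0,T_0],H^4)$ of \eqref{NLS} that satisfies (L).
\end{corollary}

We need the familiar shape of the group velocity, and include a proof.

\begin{lemma}\label{inflection}
On $(0,\infty)$ the function $\omega''$ has at most one zero, and there it
changes sign from negative to positive.
\end{lemma}

\begin{proof}
The letters in this proof are local. Put $x=2k$, $G=x/\sinh x$,
$y=x\coth x-1$, and
\[
e=1-G,\qquad g=1-G^2,\qquad p=Gy,\qquad F=\frac g4+\frac p2,\qquad
\beta=\frac{bk^2}{1+bk^2}.
\]
Then $k\omega'/\omega=\frac12(1+G)+\beta$, $kG'=-p$, $ky'=y+g$ and
$k\beta'=2\beta(1-\beta)$. It follows that
\[
\mathcal W:=k^2\omega''/\omega=\beta(2+G-\beta)-F,\qquad
2F-kF'=\tfrac12\big(e(g+p)+py\big).
\]
Comparing Taylor coefficients gives $x\cosh x+2x\ge3\sinh x$ and
$x^2\cosh x-x\sinh x\le\sinh^2x-x^2$. These inequalities say that $y\ge2e$ and
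$p\le g$.

At a zero of $\mathcal W$ we have $\beta(2+G-\beta)=F\le\frac34e(1+G)$. The
left-hand side increases with $\beta\in[0,1]$ and equals
$e(21+24G)/25$ at $\beta=\frac35e$. So $\beta<\frac35e$. Also
$2\beta(1-\beta)\le F$. At such a zero, therefore,
\begin{align*}
k\mathcal W'&=2F-kF'-\beta\big(2F+2\beta(1-\beta)+p\big)\\
&\ge\tfrac12e(g+3p)-\tfrac35e\big(\tfrac34g+\tfrac52p\big)=\tfrac1{20}eg>0 .
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{water}]
By Lemma \ref{inflection}, $\omega'$ is either strictly monotone on
$[0,\infty)$, or first strictly decreasing and then strictly increasing. So for
$n>1$ and $l>0$, each of the functions $\omega'(k)-\omega'(0)$,
$\omega'(nk)-\omega'(k)$ and $\omega'(k+l)-\omega'(k)$ has at most one positive
zero. By Rolle's theorem, $\omega(nk)-n\omega(k)$ has at most one positive zero.
Hence (H2) excludes at most four values of $k_0$. Likewise,
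$F_l(k)=\omega(k+l)-\omega(k)$ takes no value three times on $[0,\infty)$.

Since $\omega$ is odd and increasing, \eqref{reson} forces $j_1=j_2=+$. The
condition at infinity in (H3) is clear, and by analyticity there are finitely
many resonances. Suppose that two of them share a mode $(+,k)$. Passing to the
mirror images, we may take $k>0$. If $k>k_0$, then $F_{k_0}$ has the same value
at $0$, $k-k_0$ and $k$. If $k<k_0$, then $F_k$ has the same value at $0$,
$k_0-k$ and $k_0$. Both are impossible.

An unstable resonance has $k_2<0<k_1$. Let $l\le l'$ be the numbers $k_1,|k_2|$
in increasing order. Then $l+l'=k_0$, and \eqref{reson} reads
$\int_0^l\omega'=\int_{l'}^{k_0}\omega'$. Suppose that $\omega'(k)\ge c_g$ for
$k=l$ or $k=l'$. By the shape of $\omega'$, we then have $\omega'>\omega'(k)$ on
$[0,k)$ and $\omega'\le\omega'(k)$ on $[k,k_0]$. This contradicts the equality
of the two integrals, whose intervals have the same length. Hence $c_1,c_2<0$.
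This completes (H3) and shows $\cG=\emptyset$.
\end{proof}

The beam equation \eqref{beam} shows that the other alternative occurs as well.
Here $\omega=\rho=\sign(k)\,\Omega(k)$ with
$\Omega=(k^4-\frac74k^2+1)^{1/2}$. Let $k_0$ be small. Then $\omega_0$ is close
to $1$, and (H1) and (H2), case (b), hold. With $\sigma_n=j_n\sign k_n$,
condition \eqref{reson} becomes
\[
\sigma_1\Omega(k_1)-\sigma_2\Omega(k_1-k_0)=\Omega(k_0).
\]
For $(\sigma_1,\sigma_2)=(-,+)$ there is no solution. For $\sigma_1=\sigma_2$,
the number $|k_1|$ must be large. There $\Omega$ is strictly convex, so each
sign gives one resonance, and it is stable. For $(\sigma_1,\sigma_2)=(+,-)$ the
implicit function theorem gives exactly four resonances. They lie near the
simple roots $k=\pm1,\pm\sqrt3/2$ of $\Omega=\frac12$, where
$|\Omega'(k)|=|k|/2$. As $k_0\to0$, they satisfy $\rho_1\rho_2\to-\frac14$ and
$c_1c_2\to-k^2/4$.

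Thus (H3) holds for small $k_0$, the set $\cG$ is nonempty, and
$\gamma_*\to2/\sqrt3$. By Corollary \ref{threshold}, the NLS approximation for
\eqref{beam} is valid for Schwartz envelopes whose $L^1$ norm stays below a
threshold close to $\sqrt3\,\pi/4$. It fails, in the sense of Theorem
\ref{fail}, for nonnegative initial envelopes just above this threshold.

Some cases remain open. We do not decide what happens when $\fa$ has only real
zeros, or when (H3) fails. Theorem \ref{fail} shows that the set of good data
contains no ball of radius $e^{-c/\eps}$, but it does not show that this set is
empty. Finally, D\"ull's theorem \cite{D21} for the full water wave problem
omits, for each $k_0$, an interval of Bond numbers on account of unstable
resonances. Corollary \ref{water} covers such parameters for the model. The
inequality $c_1c_2>0$ depends only on the dispersion relation, so the same
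conclusion is plausible for the full problem, but we do not prove it here.

\begin{thebibliography}{DHSZ16}

\bibitem[AS81]{AS81} Ablowitz, M.J., Segur, H.: Solitons and the inverse
scattering transform. SIAM (1981).

\bibitem[Do94]{Do94} Doi, S.: On the Cauchy problem for Schr\"odinger type
equations and the regularity of solutions. J. Math. Kyoto Univ. {\bf 34},
319--328 (1994).

\bibitem[D21]{D21} D\"ull, W.-P.: Validity of the nonlinear Schr\"odinger
approximation for the two-dimensional water wave problem with and without
surface tension in the arc length formulation. Arch. Ration. Mech. Anal.
{\bf 239}, 831--914 (2021).

\bibitem[DHSZ16]{DHSZ16} D\"ull, W.-P., Hermann, A., Schneider, G.,
Zimmermann, D.: Justification of the 2D NLS equation for a fourth order
nonlinear wave equation -- quadratic resonances do not matter much in case of
analytic initial conditions. J. Math. Anal. Appl. {\bf 436}, 847--867 (2016).

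\bibitem[DH18]{DH18} D\"ull, W.-P., He{\ss}, M.: Existence of long time
solutions and validity of the nonlinear Schr\"odinger approximation for a
quasilinear dispersive equation. J. Differential Equations {\bf 264},
2598--2632 (2018).

\bibitem[DS06]{DS06} D\"ull, W.-P., Schneider, G.: Justification of the
nonlinear Schr\"odinger equation for a resonant Boussinesq model. Indiana Univ.
Math. J. {\bf 55}, 1813--1834 (2006).

\bibitem[HS20]{HS20} Haas, T., Schneider, G.: Failure of the $N$-wave
interaction approximation without imposing periodic boundary conditions. ZAMM
Z. Angew. Math. Mech. {\bf 100} (2020); CRC 1173 Preprint 2018/41.

\bibitem[H20]{H20} He{\ss}, M.: Validity of the nonlinear Schr\"odinger
approximation for quasilinear dispersive systems with more than one derivative.
arXiv:2005.02051 (2020).

\bibitem[HH22]{HH22} Hong, S., Hong, Y.: On the NLS approximation for the
nonlinear Klein-Gordon equation. arXiv:2208.11240 (2022).

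\bibitem[H\"o85]{Ho85} H\"ormander, L.: The analysis of linear partial
differential operators III. Springer (1985).

\bibitem[HITW15]{HITW15} Hunter, J.K., Ifrim, M., Tataru, D., Wong, T.K.: Long
time solutions for a Burgers-Hilbert equation via a modified energy method.
Proc. Amer. Math. Soc. {\bf 143}, 3407--3412 (2015).

\bibitem[IT19]{IT19} Ifrim, M., Tataru, D.: The NLS approximation for two
dimensional deep gravity waves. Sci. China Math. {\bf 62}, 1101--1120 (2019).

\bibitem[K88]{K88} Kalyakin, L.A.: Asymptotic decay of a one-dimensional wave
packet in a nonlinear dispersive medium. Sb. Math. {\bf 60}, 457--483 (1988).

\bibitem[Ka66]{Ka66} Kato, T.: Wave operators and similarity for some
non-selfadjoint operators. Math. Ann. {\bf 162}, 258--279 (1966).

\bibitem[KRB79]{KRB79} Kaup, D.J., Reiman, A., Bers, A.: Space-time evolution of
nonlinear three-wave interactions. I. Rev. Mod. Phys. {\bf 51}, 275--309 (1979).

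\bibitem[KS03]{KS03} Klaus, M., Shaw, J.K.: On the eigenvalues of
Zakharov-Shabat systems. SIAM J. Math. Anal. {\bf 34}, 759--773 (2003).

\bibitem[LT15]{LT15} Lu, Y., Texier, B.: A stability criterion for
high-frequency oscillations. M\'em. Soc. Math. Fr. {\bf 142} (2015).

\bibitem[S05]{S05} Schneider, G.: Justification and failure of the nonlinear
Schr\"odinger equation in case of non-trivial quadratic resonances.
J. Differential Equations {\bf 216}, 354--386 (2005).

\bibitem[SSZ15]{SSZ15} Schneider, G., Sunny, D.A., Zimmermann, D.: The NLS
approximation makes wrong predictions for the water wave problem in case of
small surface tension and spatially periodic boundary conditions. J. Dynam.
Differential Equations {\bf 27}, 1077--1099 (2015).

\bibitem[Z68]{Z68} Zakharov, V.E.: Stability of periodic waves of finite
amplitude on the surface of a deep fluid. J. Appl. Mech. Tech. Phys. {\bf 9},
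190--194 (1968).

\end{thebibliography}
\end{document}
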